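# ROOT-$n$ PREDICTION FOR AUTOREGRESSIVE MODELS WITH ARBITRARY INNOVATION DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

Conditional distribution functions in autoregressive models are known to be estimable at the parametric rate if the innovations have a smooth density. We show that independence of the innovations is enough. Consider linear autoregression with characteristic roots of modulus at most $\rho$, and prediction at lag $m$. Over all innovation distributions and all initial values, the minimax error in the supremum norm is, in probability, of exact order $\min\{1,(m/n+m\log^+\rho)^{1/2}\}$. The constants depend only on the order of the model and the confidence level. No density, moments, mixing or stationarity are required. The estimator is a weighted empirical distribution function of residuals. Its weights depend on the whole trajectory, and the proof shows that they are insensitive to resampling a small fraction of the innovations. We also obtain the parametric rate without smoothness in stationary threshold and exponential autoregression.

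**1. Introduction.** Let $X_{1-p},\dots,X_n$ follow the autoregressive model

$$X_i=\vartheta_1X_{i-1}+\cdots+\vartheta_pX_{i-p}+\varepsilon_i,\qquad i\ge1,\tag{1.1}$$

with fixed initial values and independent and identically distributed (i.i.d.) innovations. An intercept can be absorbed into the innovations. Random initial values independent of the innovations are covered by conditioning. What the observations say about $X_{n+m}$ is contained in the conditional distribution function

$$G_m(t)=P(X_{n+m}\le t\mid X_{1-p},\dots,X_n).$$

We want to estimate it in the supremum norm when $\vartheta$ and the innovation distribution are unknown.

Müller, Schick and Wefelmeyer [22] showed that independence of the innovations makes conditional distribution functions estimable at rate $n^{-1/2}$, and they constructed efficient estimators. They treat stationary linear and nonlinear models, with the lag and the conditioning value fixed. They assume a finite variance and a Lipschitz density with finite Fisher information, and they regard smoothness of the density as the price of estimating the expectation of a discontinuous function. Smoothness is also the standing assumption in the theory of residual empirical processes; see [4, 14, 25] for stationary models and [9, 15] for unstable and explosive ones.

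A special case shows what happens without it. Let $p=1$ and let the innovations be fair coin tosses with values 0 and 1. Then $G_1$ has two jumps of height $1/2$. Every smoothed estimator has error at least $1/4$, and an error of order $n^{-1/2}$ in $\vartheta$ puts the jumps in the wrong place. For $\vartheta=1/2$ the stationary process is not even strongly mixing [1]. Yet the true $\vartheta$ is easy to recognize, because its residuals take only two values. The concentration that makes $G_1$ sensitive to $\vartheta$ also makes the residuals informative about $\vartheta$.

We show that the second effect always compensates for the first. Let $\mathcal P(p,\rho)$ consist of all models (1.1) for which the roots of $x^p-\vartheta_1x^{p-1}-\cdots-\vartheta_p$ have modulus at most $\rho$. The initial values and the innovation distribution are arbitrary. Put

$$r=\min\Big\{1,\Big(\frac mn+m\log^+\rho\Big)^{1/2}\Big\}.\tag{1.2}$$

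Our main result, Theorem 5.2, gives an estimator $\hat G_m$ such that, for all $\alpha\in(0,1)$,

$$\sup_{\mathcal P(p,\rho)}P\big(\|\hat G_m-G_m\|_\infty>C(p,\alpha)\,r\big)\le\alpha.\tag{1.3}$$

Theorem 6.1 shows that the rate cannot be improved for any $n$, $m$, $p$ and $\rho>0$.

For $\rho\le1$ the rate is $(m/n)^{1/2}$, and one estimator serves for stable roots and for unit roots of any multiplicity. Thus (1.3) is an analogue for prediction of the distribution-free bound of Dvoretzky, Kiefer and Wolfowitz [8]. It gives a finite-sample confidence band for $G_m$. It also gives prediction intervals whose coverage, conditional on the entire observed past, falls short of the nominal level by at most $2C(p,\alpha)r$ with probability $1-\alpha$. At a fixed lag, the rate $n^{-1/2}$ is uniformly attainable if and only if $\rho\le1+O(1/n)$.

We know of no earlier bound of this kind, even for $p=m=1$. Uniformity over the roots has been studied for inference on $\vartheta$ under moment conditions [2, 18, 21], and for least squares with light-tailed noise [23]. Recent results on conditional coverage concern stationary series under further regularity conditions [7, 13]. Compton and Schramm [6] obtain finite-sample adaptive estimators of regression coefficients, for i.i.d. sub-Gaussian covariates and mixtures of symmetric log-concave errors. They too detect a wrong coefficient by comparing counts of residuals in intervals.

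Our estimator combines familiar ingredients: minimum distance from independence [19], weighted empirical processes [14], downweighting of large regressors [17] and Maronna's scatter matrix [20]. The difficulty lies in the weights. Without moment assumptions, the trajectory may change its scale and shape by arbitrarily large factors, so we compute the weights from states spread over the whole sample. This destroys the martingale structure. General self-normalized inequalities do not restore it, since for arbitrary predictable regressors in two or more dimensions no nontrivial scale-invariant inequality exists [5]. Instead we prove that the scatter matrix hardly changes when a small fraction of the innovations is resampled, and we use the residuals at those times only. This is noise stability in the spirit of [3].

We determine the rate, not the constant. Our constants are large, the bounds hold in probability rather than in expectation, and we do not claim asymptotic efficiency.

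Section 2 contains a deterministic error bound for weighted residuals. Section 3 constructs the weights and proves their stability, and Section 4 gives the required properties of the trajectory. The upper and lower bounds follow in Sections 5 and 6. Section 7 treats nonlinear models and joint events. Two maximal inequalities are deferred to Section 8.

**2. Weighted empirical distribution functions of residuals.** For a positive semidefinite $d\times d$ matrix $\Sigma$, set

$$\|v\|_\Sigma=(v^\top\Sigma v)^{1/2},\qquad |z|_\Sigma=\sup_{\|v\|_\Sigma\le1}v^\top z,\qquad w_\Sigma(z)=(1+|z|_\Sigma^2)^{-1/2}.$$

On the range of $\Sigma$ we have $|z|_\Sigma^2=z^\top\Sigma^+z$, with $\Sigma^+$ the pseudoinverse. Off the range, $|z|_\Sigma=\infty$ and $w_\Sigma(z)=0$. In both cases,

$$w_\Sigma(z)|v^\top z|\le\|v\|_\Sigma.$$

We write $\preceq$ for the semidefinite order. Since $|z|^2_\Sigma=\sup_v(2v^\top z-v^\top\Sigma v)$, the map $\Sigma\mapsto w_\Sigma(z)$ is increasing and is continuous along decreasing sequences.

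Let $Z_1,\dots,Z_n$ be vectors in $\mathbb R^d$ with first coordinate 1, let $Y_i=\beta^\top Z_i+\eta_i$, and let $F$ be a distribution function. Fix $\Sigma$ and a set $S\subset\{1,\dots,n\}$, and write $w_i=w_\Sigma(Z_i)$. All sums in this section run over $i\in S$. For $b\in\mathbb R^d$, define

$$\hat F_b(t)=\frac{\sum w_i\mathbf 1[Y_i-b^\top Z_i\le t]}{\sum w_i},$$

$$D(b)=\sup_t\Big|\sum w_iZ_i\big(\mathbf 1[Y_i-b^\top Z_i\le t]-\hat F_b(t)\big)\Big|_\Sigma.$$

The criterion $D$ depends on $b$ only through the ordering of the residuals, so it has a minimizer $\hat b$. We estimate $F(t-\beta^\top z)$ by

$$\hat G(t\mid z)=\hat F_{\hat b}(t-\hat b^\top z).\tag{2.1}$$

If all weights vanish, $\hat G$ is chosen arbitrarily.

Let $N(\Sigma)$ be the supremum of $|\sum a_i(\mathbf 1[\eta_i\le t]-F(t))|$ over $t\in\mathbb R$ and over the coefficient sequences

$$a_i=1,\qquad a_i=w_i,\qquad a_i=w_iv^\top Z_i,\qquad a_i=(w_iv^\top Z_i)^2,\qquad \|v\|_\Sigma\le1.$$

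PROPOSITION 2.1. *Suppose that, for some $\mu\in(0,1]$,*

$$\sum w_i\ge\mu n\qquad\text{and}\qquad\sum w_i^2Z_iZ_i^\top\succeq\mu n\Sigma.\tag{2.2}$$

*Then, with an absolute constant $C$, every $z$ in the range of $\Sigma$ with first coordinate 1 satisfies*

$$\sup_t|\hat G(t\mid z)-F(t-\beta^\top z)|\le C\mu^{-4}(1+|z|_\Sigma)\frac{N(\Sigma)}n.$$

PROOF. Write $N=N(\Sigma)$. We have $\|\hat F_\beta-F\|_\infty\le N/(\mu n)$. Hence

$$D(\hat b)\le D(\beta)\le N+N/\mu\le2N/\mu.$$

Let $c=\sum w_i(\hat b-\beta)^\top Z_i/\sum w_i$. Put $v=\hat b-\beta-ce_1$, with $e_1$ the first unit vector, and $\tau=\|v\|_\Sigma$. Then $\sum w_iv^\top Z_i=0$. The error to be bounded equals $\sup_t|\tilde F(t)-F(t+v^\top z)|$, where

$$\tilde F(t)=\hat F_{\hat b}(t-c)=\frac{\sum w_i\mathbf 1[\eta_i\le t+v^\top Z_i]}{\sum w_i}.$$

If $\tau=0$, then $\tilde F=\hat F_\beta$ and $v^\top z=0$, and we are done.

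Otherwise put $W_i=w_iv^\top Z_i/\tau$. These numbers satisfy $|W_i|\le1$, $\sum W_i=0$ and $\sum W_i^2\ge\mu n$. Because they sum to zero,

$$\Big|\sum W_i\mathbf 1[\eta_i\le t+v^\top Z_i]\Big|\le D(\hat b),\qquad\Big|\sum W_i\mathbf 1[\eta_i\le t]\Big|\le N.$$

All terms in the difference of these two sums are nonnegative. With $\chi_i(t)=|\mathbf 1[\eta_i\le t+v^\top Z_i]-\mathbf 1[\eta_i\le t]|$, we obtain

$$\sum|W_i|\chi_i(t)\le3N/\mu,\qquad t\in\mathbb R.\tag{2.3}$$

We now show that $F$ has little mass on intervals of length comparable to $\tau$. Let $\zeta=(\mu/2)^{1/2}$ and $\mathcal I=(t,t+\zeta\tau]$. If $|W_i|\ge\zeta$, then $|v^\top Z_i|\ge\zeta\tau$. If also $\eta_i\in\mathcal I$, then $\chi_i(t)=1$ or $\chi_i(t+\zeta\tau)=1$, according to the sign of $W_i$. Since $W_i^2-\zeta^2\le|W_i|\mathbf 1[|W_i|\ge\zeta]$, inequality (2.3) gives

$$\sum(W_i^2-\zeta^2)\mathbf 1[\eta_i\in\mathcal I]\le6N/\mu.$$

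By the definition of $N$, the left-hand side is at least $F(\mathcal I)\mu n/2-4N$. Thus $F(\mathcal I)\le20N/(\mu^2n)$. Covering a longer interval by such intervals yields

$$\sup_t\,\big(F(t+x)-F(t)\big)\le\Big(1+\frac x{\zeta\tau}\Big)\frac{20N}{\mu^2n},\qquad x\ge0.\tag{2.4}$$

If $|v^\top Z_i|\ge\tau$, then $w_i\le|W_i|$. If not, then $\chi_i(t)\le\mathbf 1[t-\tau<\eta_i\le t+\tau]$. Therefore

$$\mu n|\tilde F(t)-\hat F_\beta(t)|\le\sum w_i\chi_i(t)\le3N/\mu+n\big(F(t+\tau)-F(t-\tau)\big)+2N.$$

Apply (2.4) to the middle term. Apply it also to $F(t+v^\top z)-F(t)$, using $|v^\top z|\le\tau|z|_\Sigma$. Together with the bound on $\hat F_\beta-F$, this proves the assertion. $\square$

The proof gives no rate for $\hat b-\beta$. It bounds the probability that $F$ assigns to intervals as long as the error in the fitted values, and this is all that prediction requires.

**3. Choice of the weights.** Let $z_1,\dots,z_s\in\mathbb R^d$. Choose $\nu$ such that $\nu-1/(2d)$ is a positive integer. Define

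$$\Sigma^{(0)}=\frac1\nu\sum_{j=1}^sz_jz_j^\top,\qquad\Sigma^{(k+1)}=\frac1\nu\sum_{j=1}^sw_{\Sigma^{(k)}}(z_j)^2z_jz_j^\top.$$

By monotonicity of the weights, this sequence decreases. We call its limit $\Sigma$ the *scatter matrix* of the points. It is a version of Maronna's estimator [20] that is allowed to be singular.

LEMMA 3.1. *The scatter matrix satisfies*

$$\sum_jw_\Sigma(z_j)^2z_jz_j^\top=\nu\Sigma\qquad\text{and}\qquad\sum_j\big(1-w_\Sigma(z_j)^2\big)\le\nu d.$$

PROOF. The equation follows by passing to the limit. For $\kappa>0$, add $\kappa I/\nu$ at every step of the iteration, including the initial one. The iterates then decrease to a positive definite matrix $\Sigma_\kappa$ with

$$\nu\Sigma_\kappa=\sum_jw_{\Sigma_\kappa}(z_j)^2z_jz_j^\top+\kappa I.\tag{3.1}$$

As $\kappa\downarrow0$, the $k$th iterate decreases to $\Sigma^{(k)}$. Interchanging the two monotone limits gives $\Sigma_\kappa\downarrow\Sigma$. Multiply (3.1) by $\Sigma_\kappa^{-1}$ and take the trace. This gives $\sum_j(1-w_{\Sigma_\kappa}(z_j)^2)\le\nu d$. Now let $\kappa\downarrow0$. $\square$

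Call two matrices $\Sigma$ and $\Sigma'$ *close* if

$$(1+\delta)^{-1}\Sigma\preceq\Sigma'\preceq(1+\delta)\Sigma,\qquad\delta=1/(2d).$$

The next lemma requires no general position of the points. It explains the fractional part of $\nu$.

LEMMA 3.2. *There is $\gamma=\gamma(d,s)\in(0,1)$ with the following property. Let $\Sigma$ and $\Sigma'$ be the scatter matrices of $z_1,\dots,z_s$ and $z'_1,\dots,z'_s$. If $|z_j-z'_j|_\Sigma\le\gamma$ for all $j$, then $\Sigma$ and $\Sigma'$ are close.*

PROOF. Put $R=(1+\delta)^{1/d}$ and $\gamma=(1-1/R)/(8ds)$. It suffices to show that $\Sigma_\kappa$ and $\Sigma'_\kappa$ are close for every $\kappa>0$. Change coordinates so that $\Sigma_\kappa=I$ and $\Sigma'_\kappa=\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. The term $\kappa I$ in (3.1) becomes a positive definite matrix $B$. Since $\Sigma_\kappa\succeq\Sigma$, the Euclidean distances $|z_j-z_j'|$ are now at most $\gamma$.

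For a nonempty set $Q\subset\{1,\dots,d\}$, define

$$f(z,\Lambda)=\frac{\sum_{k\in Q}z(k)^2/\lambda_k}{1+\sum_{k=1}^dz(k)^2/\lambda_k},\qquad g(\Lambda)=\sum_{k\in Q}\frac{B_{kk}}{\lambda_k},$$

where $z(k)$ is the $k$th coordinate of $z$. The diagonal entries of (3.1) give

$$\sum_jf(z_j,I)+g(I)=\nu|Q|=\sum_jf(z'_j,\Lambda)+g(\Lambda).\tag{3.2}$$

Write $f_j=f(z_j',I)$ and $f_j'=f(z'_j,\Lambda)$. The gradient of $f(\cdot,I)$ has length at most $2|z|/(1+|z|^2)\le1$. Hence

$$\Big|\sum_j(f_j-f'_j)+g(I)-g(\Lambda)\Big|\le s\gamma.\tag{3.3}$$

Suppose that some $\lambda_k$ exceeds $1+\delta$. List the $\lambda_k>1$ in decreasing order, followed by 1. Some ratio of consecutive terms is at least $R$. So we can choose $Q$ with

$$\min_{k\in Q}\lambda_k\ge R\max\Big\{1,\max_{k\notin Q}\lambda_k\Big\}.$$

Then $f_j/(1-f_j)\ge Rf'_j/(1-f'_j)$ and $g(I)\ge Rg(\Lambda)$. If instead some $\lambda_k$ is below $1/(1+\delta)$, the same argument gives a set $Q$ with $f'_j/(1-f'_j)\ge Rf_j/(1-f_j)$ and $g(\Lambda)\ge Rg(I)$.

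In either case the differences in (3.3) have a common sign, and

$$|f_j-f_j'|\ge(1-1/R)f'_j(1-f'_j),\qquad|g(I)-g(\Lambda)|\ge(1-1/R)g(\Lambda).$$

The distance from $\nu|Q|$ to the integers is at least $1/(2d)$. Rounding each $f_j'$ to 0 or 1 in (3.2) shows that

$$\frac1{2d}\le\sum_j\min\{f_j',1-f_j'\}+g(\Lambda)\le2\Big(\sum_jf'_j(1-f'_j)+g(\Lambda)\Big).$$

The left-hand side of (3.3) is therefore at least $(1-1/R)/(4d)=2s\gamma$, a contradiction. $\square$

**4. Trajectories of linear systems.** We work with the following model.

ASSUMPTION L. The pairs $(\xi_i,\eta_i)\in\mathbb R^d\times\mathbb R$ are i.i.d., $Z_1$ is fixed, and

$$Z_{i+1}=AZ_i+\xi_i,\qquad Y_i=\beta^\top Z_i+\eta_i,\qquad i=1,\dots,n.$$

Every $Z_i$ has first coordinate 1. The eigenvalues of $A$ have modulus at most $e^{1/n}$.

The joint law of $(\xi_i,\eta_i)$ is arbitrary. Let $F$ be the distribution function of $\eta_i$.

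We use two classical results. The first is Esseen's inequality [10]. If $T_1,\dots,T_h$ are independent and $T'_k$ is an independent copy of $T_k$, then, with an absolute constant $C_0$,

$$\sup_xP\Big(\Big|\sum_kT_k-x\Big|\le1\Big)\le C_0\Big(\sum_kE\min\{1,(T_k-T_k')^2\}\Big)^{-1/2}.\tag{4.1}$$

The second concerns a class $\mathcal C$ of sets of finite Vapnik–Chervonenkis (VC) dimension; see [24], Sections 2.6 and 2.14. Let $P_M$ be the empirical measure of $M$ i.i.d. observations from $P$. Let $z_1,\dots,z_n$ be fixed points, and let $\sigma_1,\dots,\sigma_n$ be independent centered variables bounded by 1. Then

$$E\sup_{B\in\mathcal C}|P_M(B)-P(B)|\le CM^{-1/2},\qquad E\sup_{B\in\mathcal C}\Big|\sum_i\sigma_i\mathbf 1_B(z_i)\Big|\le Cn^{1/2},\tag{4.2}$$

where $C$ depends only on the VC dimension. Our classes are semialgebraic, so the suprema are measurable.

Let $S$ contain each of $1,\dots,n$ independently with probability $\pi$, independently of the system. Let $(\xi'_i)$ be a further independent copy of $(\xi_i)$. Write $Z'_i$ for the trajectory started at $Z_1$ and driven by $\xi'_i$ for $i\in S$ and by $\xi_i$ for $i\notin S$.

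Call $\Sigma$ *$u$-covering* if $|Z_i|_\Sigma>1$ for at most $un$ indices $i\le n$. Put $K=(1+e)^d$. The next proposition shows that an ellipsoid containing most of the past essentially contains both the present state and the effect of the resampling.

PROPOSITION 4.1. *For $\alpha\in(0,1)$ there are $u\in(0,1)$, $n_0$ and $C$, depending only on $d$ and $\alpha$, with the following property. If Assumption L holds and $n\ge n_0$, then there is a nonrandom function $|\cdot|_*:\mathbb R^d\to[0,\infty]$ such that:*

(a) *With probability at least $1-\alpha$, every $u$-covering $\Sigma$ satisfies $|Z_{n+1}|_\Sigma\le(d+1)K$ and $|z|_\Sigma\le K|z|_*$ for all $z$.*

(b) *For all $\pi$, all $i\le n$ and all $x\in(0,1]$, we have $P(|Z_i-Z'_i|_*>x)\le C\pi/x^2$.*

PROOF. We apply the Cayley–Hamilton theorem to many powers of $A$, a device used in [11] for online prediction. For $h\le n$, let $\sum_{j=0}^da_j(h)x^{d-j}$ be the characteristic polynomial of $A^h$, with $a_0(h)=1$. Its roots have modulus at most $e$, so $\sum_j|a_j(h)|\le K$. For $i>dh$, put

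$$V(h,i)=\sum_{j=0}^da_j(h)Z_{i-jh}.$$

Express each $Z_{i-jh}$ through $Z_{i-dh}$ and the later innovations. The terms containing $Z_{i-dh}$ cancel. So $V(h,i)$ is a linear function of $\xi_{i-dh},\dots,\xi_{i-1}$ with coefficients not depending on $i$. For $0\le l<h$, the coefficient of $\xi_{i-1-l}$ is $A^l$.

Let $M$ be an integer, to be chosen depending on $d$ and $\alpha$. Put $L=\lfloor n/(M+1)\rfloor$ and $h_0=\lfloor L/(2d+3)\rfloor$. Take $n_0$ so large that $h_0\ge d$ and $h_0\ge n/(2(M+1)(2d+3))$ for $n\ge n_0$. For $h_0<h\le2h_0$, set

$$V_0^h=V(h,n+1),\qquad V_k^h=V(h,kL-h),\quad k=1,\dots,M.$$

For fixed $h$ these vectors use disjoint blocks of innovations, so they are i.i.d.

Define

$$\Psi_h(v)=\sum_{l=0}^{h-1}E\min\{1,(v^\top A^l(\xi_1-\xi_1'))^2\},$$

$$\mathcal K=\{v:\Psi_{h_0}(v)\le4C_0^2\},\qquad|z|_*=\sup_{v\in\mathcal K}|v^\top z|.$$

Call $h$ *good* if the following two statements hold.

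(i) $V_0^h$ is a linear combination of at most $d$ of $V_1^h,\dots,V_M^h$, with coefficients in $[-1,1]$.

(ii) If $|v^\top V_k^h|\le1$ for $k=1,\dots,M$, then $v\in\mathcal K$.

Among $V_0^h,\dots,V_M^h$, choose a basis of their span with maximal volume, breaking ties uniformly at random. By Cramer's rule, (i) holds unless the index 0 is chosen. By exchangeability, this happens with probability at most $d/(M+1)$.

For $v\notin\mathcal K$, inequality (4.1) gives $P(|v^\top V_1^h|\le1)\le1/2$. Apply (4.2) to the slabs $\{z:|v^\top z|\le1\}$. It follows that (ii) fails with probability at most $C_dM^{-1/2}$. By Markov's inequality, we can choose $M$ so that, with probability at least $1-\alpha$, at least $h_0/2$ values of $h$ are good.

Apart from $Z_{n+1}$, the vectors $V_0^h,\dots,V_M^h$ use the states at the times $kL-(j+1)h$, with $0\le j\le d$, and $n+1-jh$, with $1\le j\le d$. These times lie in $((k-1)L,kL)$ and in $(ML,n]$, respectively. A given time is therefore used by at most $d+1$ values of $h$. Take

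$$u=\frac1{5(d+1)(M+1)(2d+3)},$$

so that $(d+1)un<h_0/2$.

Suppose that at least $h_0/2$ values of $h$ are good, and let $\Sigma$ be $u$-covering. Then some good $h$ uses, apart from $Z_{n+1}$, only states with $|Z_i|_\Sigma\le1$. For this $h$,

$$|Z_{n+1}-V_0^h|_\Sigma\le K\qquad\text{and}\qquad|V_k^h|_\Sigma\le K,\quad k=1,\dots,M.$$

Statement (i) gives $|Z_{n+1}|_\Sigma\le(d+1)K$. Statement (ii) shows that $\|v\|_\Sigma\le1/K$ implies $v\in\mathcal K$, which gives $|z|_\Sigma\le K|z|_*$. This proves (a).

For (b), let $g=\lfloor h_0/d\rfloor$. Then $n/g\le C$. Repeated use of the Cayley–Hamilton theorem expresses $A^{qg}$, for $q\le n/g$, as a combination of $I,A^g,\dots,A^{(d-1)g}$ with coefficients bounded by $C$. Thus $A^{qg+l}$, with $0\le l<g$, is a bounded combination of the matrices $A^{jg+l}$, $j<d$. Their exponents are less than $h_0$, and each exponent occurs for at most $n/g+1$ values of $q$. It follows that

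$$\Psi_n(v)\le C\,\Psi_{h_0}(v).$$

Now

$$v^\top(Z_i-Z_i')=\sum_{l<i}\mathbf 1[l\in S]\,v^\top A^{i-1-l}(\xi_l-\xi'_l)$$

is a sum of independent symmetric variables. Truncate them at 1 and use Chebyshev's inequality. For $v\in\mathcal K$ and $x\in(0,1]$, we get

$$P(|v^\top(Z_i-Z_i')|>x)\le\pi\Psi_n(v)/x^2\le C\pi/x^2.\tag{4.3}$$

The set $\mathcal K$ is closed and contains a neighborhood of zero. In its intersection with the Euclidean ball of radius $k$, choose $v_1,\dots,v_d$ with maximal absolute determinant. Every element of the intersection is a combination of these vectors with coefficients in $[-1,1]$. Apply (4.3) to each $v_j$, with $x/d$ in place of $x$, and let $k\to\infty$. This proves (b). $\square$

**5. Conditional distribution functions of arbitrary lag.** Under Assumption L, we observe $Z_1,\dots,Z_{n+1}$ and $Y_1,\dots,Y_n$. The estimator has three constants $s$, $\nu$ and $\pi$, and is constructed as follows.

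Draw $J_1,\dots,J_s$ independently and uniformly from $\{1,\dots,n\}$. Let $\Sigma$ be the scatter matrix of $Z_{J_1},\dots,Z_{J_s}$. Draw $S$ independently, as in Section 4. With this $\Sigma$ and $S$, use $\hat G(\cdot\mid Z_{n+1})$ from (2.1).

THEOREM 5.1. *For each $d$ and $\alpha\in(0,1)$, there are $s$, $\nu$, $\pi$ and $C$ such that, for all $n$ and every system satisfying Assumption L,*

$$P\Big(\sup_t|\hat G(t\mid Z_{n+1})-F(t-\beta^\top Z_{n+1})|>Cn^{-1/2}\Big)\le\alpha.$$

PROOF. The error is at most 1, so we may assume that $n$ exceeds a constant depending on $d$ and $\alpha$. We define four events, each of probability at least $1-\alpha/4$.

Apply Proposition 4.1 with $\alpha/4$. This fixes $u$. Let $E_1$ be the event in part (a).

For every large $s$, we can choose $\nu$ as in Section 3 with

$$\frac u{4(d+1)}\le\omega:=\frac\nu s\le\frac u{2(d+1)}.$$

Consider the functions $w_\Gamma(z)^2$ and $w_\Gamma(z)^2(v^\top z)^2$, for all positive semidefinite $\Gamma$ and all $v$ with $\|v\|_\Gamma\le1$. They take values in $[0,1]$. Each of their sets $\{f>x\}$, $x\ge0$, is the intersection of a linear subspace with the positivity set of a quadratic polynomial. These sets have VC dimension bounded in terms of $d$. Let $E_2$ be the event that all these functions $f$ satisfy

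$$\Big|\frac1s\sum_jf(Z_{J_j})-\frac1n\sum_{i=1}^nf(Z_i)\Big|\le\frac\omega4,\qquad\Big|\frac1{\pi n}\sum_{i\in S}f(Z_i)-\frac1n\sum_{i=1}^nf(Z_i)\Big|\le\frac\omega4.$$

Condition on the trajectory, write $f=\int_0^1\mathbf 1[f>x]\,dx$, and apply (4.2). This gives

$$P(E_2^c)\le C_d\,\omega^{-1}(s^{-1/2}+\pi^{-1}n^{-1/2}).$$

Fix $s$ so that the first term is at most $\alpha/8$.

Take $\gamma=\gamma(d,s)$ from Lemma 3.2. Let $E_3$ be the event that $|Z_{J_j}-Z'_{J_j}|_*\le\gamma/K$ for all $j$. By Proposition 4.1(b), we have $P(E_3^c)\le Cs\pi K^2/\gamma^2$. Fix $\pi$ so that this is at most $\alpha/4$. Then take $n$ large enough that $P(E_2^c)\le\alpha/4$.

Let $\Sigma'$ be the scatter matrix of $Z'_{J_1},\dots,Z'_{J_s}$. Condition on $S$, on $J_1,\dots,J_s$, on all $\xi_i'$, and on the pairs $(\xi_i,\eta_i)$ with $i\notin S$. This fixes $\Sigma'$. The pairs with $i\in S$ remain i.i.d. with their original law, and $Z_i$ depends only on those with index less than $i$. So Lemma 8.2 applies. For a suitable $C$, the event

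$$E_4=\{N(\Gamma)\le Cn^{1/2}\text{ for all }\Gamma\text{ close to }\Sigma'\}$$

has probability at least $1-\alpha/4$.

Suppose that all four events occur, and write $w_i=w_\Sigma(Z_i)$. Lemma 3.1 and $E_2$ give

$$\frac1n\sum_{i=1}^n(1-w_i^2)\le(d+1)\omega\le\frac u2.$$

Since $|Z_i|_\Sigma>1$ implies $1-w_i^2>1/2$, the matrix $\Sigma$ is $u$-covering. Lemma 3.1 and $E_2$ also give

$$\sum_{i\in S}w_i\ge\sum_{i\in S}w_i^2\ge\frac{\pi n}2,\qquad\sum_{i\in S}w_i^2Z_iZ_i^\top\succeq\frac{\pi\omega n}2\,\Sigma.$$

Thus (2.2) holds with $\mu=\pi\omega/2$.

By $E_1$ and $E_3$, we have $|Z_{n+1}|_\Sigma\le(d+1)K$ and $|Z_{J_j}-Z'_{J_j}|_\Sigma\le\gamma$ for all $j$. By Lemma 3.2, $\Sigma$ is close to $\Sigma'$. Hence $N(\Sigma)\le Cn^{1/2}$ by $E_4$. Proposition 2.1 completes the proof. $\square$

REMARK 5.1. The auxiliary randomization can be removed. Given the data, it produces finitely many estimates. Choose one that is the center of a smallest ball, in the supremum norm, with auxiliary probability greater than $1/2$. By Markov's inequality, outside an event of probability $2\alpha$, more than half of the auxiliary probability lies within $Cn^{-1/2}$ of the target. The chosen estimate is then within $3Cn^{-1/2}$ of it.

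We return to model (1.1), with $r$ as in (1.2).

THEOREM 5.2. *For all positive integers $p$, $n$, $m$ and all $\rho>0$, there is an estimator $\hat G_m$ such that, for every $\alpha\in(0,1)$,*

$$\sup_{\mathcal P(p,\rho)}P\big(\|\hat G_m-G_m\|_\infty>C(p,\alpha)\,r\big)\le\alpha.$$

*The constant does not depend on $n$, $m$ or $\rho$. The estimator does not depend on $\alpha$, and it is the same for all $\rho\le1$.*

PROOF. Let $n'=\lfloor(m/n+m\log^+\rho)^{-1}\rfloor$. If $n'=0$, then $r=1$ and there is nothing to prove. Otherwise,

$$mn'\le n,\qquad mn'\log^+\rho\le1,\qquad n'\ge1/(2r^2).$$

Write $\mathbf X_i=(X_{i-p+1},\dots,X_i)$, and let $A_\vartheta$ be the companion matrix of (1.1). Put

$$Z_i=(1,\mathbf X_{n-(n'+1-i)m}),\qquad Y_i=X_{n-(n'-i)m}.$$

Given $Z_1$, Assumption L holds with sample size $n'$, dimension $p+1$ and $A=\operatorname{diag}(1,A_\vartheta^m)$. The pair $(\xi_i,\eta_i)$ is a fixed linear function of the $i$th block of $m$ innovations. Moreover, $G_m(t)=F(t-\beta^\top Z_{n'+1})$. Theorem 5.1 therefore gives the bound for an estimator depending on $\alpha$.

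To remove this dependence, we use Lepski's device [16]. Let $\hat G^{(k)}$ be the estimator for $\alpha=2^{-k}$, with error bound $C_kr$. We may assume that $C_k\uparrow\infty$. Let $\hat k$ be the smallest $k$ such that

$$\|\hat G^{(k)}-\hat G^{(l)}\|_\infty\le2C_lr\qquad\text{for all }l>k.$$

It exists because all these distances are at most 1. Put $\hat G_m=\hat G^{(\hat k)}$. With probability at least $1-2^{1-k}$, the error bounds hold for all $l\ge k$. Then $\hat k\le k$ and $\|\hat G_m-G_m\|_\infty\le3C_kr$. $\square$

REMARK 5.2. The same proof covers vector autoregression with an arbitrary joint law of the innovation vector. It also covers any fixed linear functional of the next $m$ observations, such as their sum: take $Y_i$ to be this functional of the $i$th block. The constant depends only on $\alpha$ and the dimension of the state.

**6. Optimality.** Both terms in (1.2) are necessary. The first is necessary even if $\vartheta$ is known, and the second even if the innovations are known to be standard normal.

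THEOREM 6.1. *There is an absolute constant $c>0$ such that, for all $p$, $n$, $m$, all $\rho>0$ and every possibly randomized estimator $\hat G$,*

$$\sup_{\mathcal P(p,\rho)}P\big(\|\hat G-G_m\|_\infty\ge cr\big)\ge1/4.$$

PROOF. We use Le Cam's two-point method, with $\vartheta_2=\cdots=\vartheta_p=0$. Let $P_0$ and $P_1$ be the laws of the observations in two models. Let $G^0$ and $G^1$ be the corresponding targets, viewed as functions of the observations. The triangle inequality gives

$$\sum_{j=0}^1P_j(\|\hat G-G^j\|_\infty\ge a)\ge P_0(\|G^0-G^1\|_\infty\ge2a)-d_{\rm TV}(P_0,P_1).\tag{6.1}$$

Put $r_1=\min\{1,(m/n)^{1/2}\}$ and $r_2=\min\{1,(m\log^+\rho)^{1/2}\}$. Since $r\le r_1+r_2$, it suffices to make the right-hand side of (6.1) at least $1/2$, first with $a$ a constant multiple of $r_1$ and then with $a$ a constant multiple of $r_2$.

For $r_1$, take $\vartheta_1=\rho$, zero initial values, and Bernoulli innovations with success probabilities $q_0=1/(2m)$ and $q_1=q_0(1+r_1/2)$. The Kullback–Leibler divergence of $P_1$ from $P_0$ is at most

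$$\frac{n(q_1-q_0)^2}{q_0(1-q_0)}\le\frac14.$$

By Pinsker's inequality, $d_{\rm TV}(P_0,P_1)\le8^{-1/2}$. Since $\rho>0$, we have $G^j(\rho^mX_n)=(1-q_j)^m$. These two values differ by at least

$$m(q_1-q_0)(1-q_1)^{m-1}\ge r_1/16.$$

So we can take $a=r_1/32$.

For $r_2$, assume $\rho>1$. Take standard normal innovations and $X_0=x$. Let $\vartheta_1=\rho$ under $P_0$ and $\vartheta_1=\rho-\delta_x$ under $P_1$, where

$$\delta_x=\frac{(\rho^2-1)^{1/2}}{2x\rho^n}.$$

Let $x\to\infty$, keeping $n$, $m$ and $\rho$ fixed. The divergence of $P_0$ from $P_1$ is

$$\frac{\delta_x^2}2\sum_{i=0}^{n-1}E_0X_i^2\longrightarrow\frac{1-\rho^{-2n}}8.$$

Hence $d_{\rm TV}(P_0,P_1)\le1/4$ for large $x$.

Both targets are normal distribution functions. Their variances tend to $\sum_{k<m}\rho^{2k}\le m\rho^{2m-2}$. Since $X_n/(x\rho^n)\to1$ in $P_0$-probability, the difference of their means tends to $m\rho^{m-1}(\rho^2-1)^{1/2}/2$. In the limit, the standardized difference is therefore at least

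$$\tfrac12(m(\rho^2-1))^{1/2}\ge\tfrac12(m\log\rho)^{1/2}.$$

Thus $\|G^0-G^1\|_\infty\ge c'r_2$ with $P_0$-probability tending to one, for an absolute constant $c'>0$. Take $a=c'r_2/2$ and $x$ large. $\square$

**7. Nonlinear autoregression and joint events.** For a fixed ergodic process, Proposition 2.1 applies without any choice of weights. Let

$$X_i=\vartheta^\top\phi(\mathbf X_{i-1})+\varepsilon_i$$

be stationary and ergodic, with $\phi$ known and measurable. The innovations are i.i.d., independent of the past, and have an arbitrary distribution function $F$. This includes the linear, exponential (EXPAR) and threshold (SETAR) examples of [22].

Put $Z_i=(1,\phi(\mathbf X_{i-1}))$ and $Y_i=X_i$. Use (2.1) with $\Sigma=I$ and $S=\{1,\dots,n\}$, and write $\hat G(t\mid\mathbf x)$ for its value at $z=(1,\phi(\mathbf x))$.

THEOREM 7.1. *Suppose that the law of $Z_1$ is not concentrated on a proper linear subspace. Then*

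$$\Delta_n:=\sup_{t,\mathbf x}\frac{|\hat G(t\mid\mathbf x)-F(t-\vartheta^\top\phi(\mathbf x))|}{1+|\phi(\mathbf x)|}=O_p(n^{-1/2}).$$

PROOF. The variables $w_i$ and $w_i^2Z_iZ_i^\top$ are bounded. The first has a positive mean and the second a positive definite mean. By the ergodic theorem, (2.2) holds for some $\mu>0$ with probability tending to one. Lemma 8.2 gives $N(I)=O_p(n^{1/2})$. Apply Proposition 2.1. $\square$

Higher lags are handled by iterating $\hat G$. Let $P_{\mathbf x}$ and $\hat P_{\mathbf x}$ be the laws of the first $m$ steps of the true and the fitted chain, started at $\mathbf x$. For a bounded measurable function $q$ on $\mathbb R^m$, let $\hat q_j(y_1,\dots,y_j)$ be its expectation under the fitted chain, given the first $j$ steps.

COROLLARY 7.1. *Suppose that each $\hat q_j$ has total variation at most $V$ as a function of $y_j$, for all values of its other arguments. Then*

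$$|\hat P_{\mathbf x}q-P_{\mathbf x}q|\le V\Delta_n\sum_{j=1}^mE_{\mathbf x}\big(1+|\phi(\mathbf X_{j-1})|\big).$$

PROOF. Hold the fitted chain fixed. The difference equals $\sum_jP_{\mathbf x}(\hat q_{j-1}-\hat q_j)$. Given the first $j-1$ steps, the $j$th term is the integral of $\hat q_j$ against the difference of the fitted and true transition laws. This integral is bounded in absolute value by $V$ times the supremum distance between their distribution functions. $\square$

The sum of expectations is finite if $E|\varepsilon_1|<\infty$ and $\phi$ grows at most linearly. We assume this in the two examples.

EXAMPLE 7.1. In the linear model, let $q$ be the indicator of a convex Borel set. For fixed later innovations, the path is an affine function of $y_j$. So the values of $y_j$ that lead into the set form an interval, and we can take $V=2$. The rate $n^{-1/2}$ therefore holds simultaneously over all convex sets of paths of length $m$. These include the bands and increasing runs considered in [22].

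EXAMPLE 7.2. In the first-order SETAR and EXPAR models of [22], the fitted autoregression function has at most five intervals of monotonicity. For $q(y_1,y_2)=\mathbf 1[y_1\le t_1,y_2\le t_2]$, the variation of $\hat q_1$ and $\hat q_2$ is thus bounded by an absolute constant. We recover the uniform rate $n^{-1/2}$ of Theorem 5.1 of [22] in these models, with no density and only a first moment.

**8. Technical details.** Let $(\mathcal F_i)$ be a filtration and $S\subset\{1,\dots,n\}$ a fixed set. For $i\in S$, let $\eta_i$ be $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$, with distribution function $F$. The first lemma is a standard type of bound for weighted empirical processes; compare [14]. We include the proof because $F$ is arbitrary.

LEMMA 8.1. *If $a_i$ is $\mathcal F_{i-1}$-measurable and $|a_i|\le1$, then, with an absolute constant $C$,*

$$E\sup_t\Big|\sum_{i\in S}a_i(\mathbf 1[\eta_i\le t]-F(t))\Big|\le Cn^{1/2}.$$

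PROOF. Treating positive and negative parts separately, we may assume $a_i\ge0$. After enlarging the filtration, we may write $\eta_i=F^{-1}(U_i)$, where $U_i$ is uniform, $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. It then suffices to bound

$$T(x)=\sum_{i\in S}a_i(\mathbf 1[U_i\le x]-x),\qquad x\in[0,1].$$

The martingale version of Rosenthal's inequality ([12], Theorem 2.12) gives, for $h\ge1/n$,

$$E|T(x+h)-T(x)|^4\le C(n^2h^2+nh)\le2Cn^2h^2.$$

If $2^k\le n$, the largest increment over the dyadic intervals of length $2^{-k}$ therefore has expectation at most $Cn^{1/2}2^{-k/4}$. Summing over $k$ bounds $T$ on a grid of mesh at most $2/n$. By monotonicity of the indicators, the supremum of $|T|$ exceeds its maximum on the grid by at most 2. $\square$

The second lemma makes the bound uniform over close scatter matrices.

LEMMA 8.2. *Let $Z_i$ be $\mathcal F_{i-1}$-measurable, and let $\Sigma'$ be a fixed positive semidefinite matrix. Then*

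$$E\sup\{N(\Sigma):\Sigma\text{ close to }\Sigma'\}\le C_d\,n^{1/2}.$$

PROOF. All matrices close to $\Sigma'$ have the same range $H$. Choose linear coordinates $x=x(z)$ on $H$ with $|x|=|z|_{\Sigma'}$. If $\Sigma$ is close to $\Sigma'$, then $|z|_\Sigma^2=x^\top\Theta x$ on $H$, where $\Theta$ is symmetric and the entries of $\Theta-I$ lie in $[-\delta,\delta]$. These matrices form a cube $\Pi$, on which $\Theta\succeq I/2$. If $\|v\|_\Sigma\le1$, then $v^\top z=\tilde v^\top x$ on $H$, with $|\tilde v|\le2$.

It is therefore enough to treat the coefficients $a_i=1$, which Lemma 8.1 covers, and the coefficients $a_i=g(Z_i,\Theta)$, where $g$ vanishes off $H$ and is one of

$$\frac1{(1+x^\top\Theta x)^{1/2}},\qquad\frac{x_j}{(1+x^\top\Theta x)^{1/2}},\qquad\frac{x_jx_l}{1+x^\top\Theta x}.$$

Each derivative of these functions with respect to the entries of $\Theta$ is bounded, uniformly in $x$ and $\Theta\in\Pi$, by a constant depending on $d$ and the order of the derivative.

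A smooth function $f$ on a cube of dimension $k$ and side $2\delta$ satisfies

$$\sup_\Pi|f|\le\sum_{Q\subset\{1,\dots,k\}}(2\delta)^{|Q|-k}\int_\Pi|\partial_Qf|,$$

where $\partial_Q$ differentiates once in each coordinate in $Q$. This follows by iterating the one-dimensional inequality. Apply it to

$$f(\Theta)=\sum_{i\in S}g(Z_i,\Theta)(\mathbf 1[\eta_i\le t]-F(t)).$$

Move the supremum over $t$ inside the integrals and take expectations. For fixed $\Theta$, each $\partial_Qg(Z_i,\Theta)$ is bounded and $\mathcal F_{i-1}$-measurable, so Lemma 8.1 gives the result. $\square$

## REFERENCES

[1] Andrews, D. W. K. (1984). Non-strong mixing autoregressive processes. *J. Appl. Probab.* **21** 930–934.

[2] Andrews, D. W. K., Li, M. and Zheng, Y. (2026). Initial-condition-robust inference in autoregressive models. arXiv:2602.09382.

[3] Benjamini, I., Kalai, G. and Schramm, O. (1999). Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* **90** 5–43.

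[4] Boldin, M. V. (1982). Estimation of the distribution of noise in an autoregression scheme. *Theory Probab. Appl.* **27** 866–871.

[5] Chen, F., Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.

[6] Compton, S. and Schramm, T. (2026). Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402.

[7] Dai, D., Wu, K. and Politis, D. N. (2026). Distributional conformal prediction for Markov processes. arXiv:2605.24848.

[8] Dvoretzky, A., Kiefer, J. and Wolfowitz, J. (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. *Ann. Math. Statist.* **27** 642–669.

[9] Engler, E. and Nielsen, B. (2009). The empirical process of autoregressive residuals. *Econom. J.* **12** 367–381.

[10] Esseen, C.-G. (1968). On the concentration function of a sum of independent random variables. *Z. Wahrsch. Verw. Gebiete* **9** 290–308.

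[11] Ghai, U., Lee, H., Singh, K., Zhang, C. and Zhang, Y. (2020). No-regret prediction in marginally stable systems. arXiv:2002.02064.

[12] Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

[13] He, S. and Yang, Y. (2026). Conformal prediction for multi-step forecasting: Conditional coverage and sharp score calibration rates. arXiv:2611.12004.

[14] Koul, H. L. (2002). *Weighted Empirical Processes in Dynamic Nonlinear Models*, 2nd ed. Springer, New York.

[15] Lee, S. and Wei, C.-Z. (1999). On residual empirical processes of stochastic regression models with applications to time series. *Ann. Statist.* **27** 237–261.

[16] Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

[17] Ling, S. (2005). Self-weighted least absolute deviation estimation for infinite variance autoregressive models. *J. R. Stat. Soc. Ser. B* **67** 381–393.

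[18] Magdalinos, T. and Petrova, K. (2025). Uniform inference with general autoregressive processes. Staff Report 1151, Federal Reserve Bank of New York.

[19] Manski, C. F. (1983). Closest empirical distribution estimation. *Econometrica* **51** 305–319.

[20] Maronna, R. A. (1976). Robust $M$-estimators of multivariate location and scatter. *Ann. Statist.* **4** 51–67.

[21] Mikusheva, A. (2007). Uniform inference in autoregressive models. *Econometrica* **75** 1411–1452.

[22] Müller, U. U., Schick, A. and Wefelmeyer, W. (2006). Efficient prediction for linear and nonlinear autoregressive models. *Ann. Statist.* **34** 2496–2533.

[23] Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: Towards a sharp analysis of linear system identification. arXiv:1802.08334.

[24] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

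[25] Wang, J., Liu, R., Cheng, F. and Yang, L. (2014). Oracally efficient estimation of autoregressive error distribution with simultaneous confidence band. *Ann. Statist.* **42** 654–668.
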